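\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cory}[equation]{Corollary}
\newtheorem{propn}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\sm{\setminus}
\newcommand\Sy{\mathfrak S}
\newcommand\Al{\mathfrak A}
\newcommand\hS{\hat{\mathfrak S}}
\newcommand\hA{\hat{\mathfrak A}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Globally irreducible representations]{A simpler classification of the globally irreducible representations of alternating groups and double covers}
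\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayers and Morotti determined which irreducible representations of the alternating groups, and of the double covers of the symmetric and alternating groups, are almost homogeneous modulo every prime, which are irreducible modulo every prime, and which appear in globally irreducible representations. We give a simpler proof. One lemma on formal characters replaces the classification theorems for spin modules in characteristics $2$ and $3$, and a Clifford algebra settles the questions of rationality. We also find a family of basic spin representations missing from their lists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational representation of a finite group is \emph{globally irreducible}, or a GIR, if it stays irreducible over $\R$ and, in a sense recalled in \S\ref{gir}, modulo every prime. The notion is due to Gross \cite{Gr}, following Thompson \cite{Th}, and was developed by Tiep \cite{T2}. Kleshchev and Premet \cite{KP} showed that the GIRs of the symmetric group $\Sy_n$ have dimension $1$, and Tiep \cite{T1} treated basic spin representations. Fayers and Morotti \cite{FM} then gave a classification for the alternating group $\Al_n$ and the double covers $\hS_n^\pm$ and $\hA_n$. Our purpose is to give a simpler proof of their results \cite[Theorems 1.2--1.8]{FM}.

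Call a module \emph{almost homogeneous} if any two of its composition factors are isomorphic or associate (see \S\ref{red}). The result for alternating groups is as follows.

\begin{thm}\label{A}
For an irreducible $\C\Al_n$-module $M$ labelled by $\la$, these conditions are equivalent:
\begin{enumerate}
\item $M$ appears in a GIR;
\item $M$ is almost homogeneous modulo every prime;
\item $M$ is irreducible modulo every prime;
\item $\la$ or $\la'$ is one of $(n)$, $(2,1)$, $(2,2)$.
\end{enumerate}
They hold if $M$ appears in the restriction of a GIR of a group having $\Al_n$ as a normal subgroup.
\end{thm}

For the double covers, let $M$ be an irreducible complex spin module labelled by a strict partition $\la$ of $n$, and put
\[
\mathcal E=\{(2,1),\ (3,2),\ (3,2,1),\ (4,3,2),\ (4,3,2,1),\ (5,4,3,2),\ (5,4,3,2,1)\}.
\]

\begin{thm}\label{H}
$M$ is almost homogeneous modulo every prime if and only if $\la=(n)$ or $\la\in\mathcal E$. This holds if $M$ is an $\hA_n$-module appearing in the restriction of a GIR of a group having $\hA_n$ as a normal subgroup.
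\end{thm}

\begin{thm}\label{I}
$M$ is irreducible modulo every prime in exactly the following cases.
\begin{enumerate}
\item For $\hS_n^\pm$: $\la=(n)$ with $n$ even or $n=1$; or $\la\in\mathcal E$ with $\la_1\le3$.
\item For $\hA_n$: $\la=(n)$ with $n$ odd or $n\in\{0,2\}$; or $\la\in\mathcal E$ with $\la_1\ne3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{G}
$M$ appears in a GIR in exactly the following cases.
\begin{enumerate}
\item For $\hS_n^+$: $\la$ is $(2,1)$, $(5,4,3,2)$ or $(5,4,3,2,1)$; or $\la=(n)$ and
\begin{enumerate}
\item $n=8k^2$ with $k\in\Z$, or $n\equiv2\pmod4$; or
\item $n\equiv3\pmod8$, and all prime divisors of $n$ are $3$ or $5$ modulo $8$; or
\item $n$ is $5$ modulo $8$ or an odd square, and all prime divisors of $n$ are $5$ or $7$ modulo $8$.
\end{enumerate}
\item For $\hS_n^-$: $\la$ is $(2,1)$, $(3,2)$ or $(3,2,1)$; or $\la=(n)$ and
\begin{enumerate}
\item $n$ is twice an odd square, or $n\equiv0\pmod4$; or
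\item $n$ is $5$ modulo $8$ or an odd square, and all prime divisors of $n$ are $3$ or $5$ modulo $8$; or
\item $n\equiv7\pmod8$, and all prime divisors of $n$ are $5$ or $7$ modulo $8$.
\end{enumerate}
\item For $\hA_n$: $\la\in\mathcal E$; or $\la=(n)$ and
\begin{enumerate}
\item $n$ is an odd square, or $n\equiv3\pmod4$, or $n\in\{0,4\}$; or
\item $n$ is $6$ modulo $8$ or twice an odd square, and all prime divisors of $n/2$ are $3$ modulo $4$.
\end{enumerate}
\end{enumerate}
\end{thm}

These statements agree with those in \cite{FM}, except that the odd squares in Theorem \ref{G}(1c) and (2b) are absent from \cite[Theorems 1.6 and 1.7]{FM}. With the definition of a GIR used there and here, they must be included. This is clear for $n=1$, and Remark \ref{nine} gives a separate check for $n=9$. In \cite{FM} the case $\la=(n)$, $n\ge7$, is quoted from \cite{T1}, which we have not been able to consult.

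The proof of Theorem \ref{H} in \cite{FM} rests on the near-complete classification of homogeneous spin modules in characteristic $3$ \cite{FM3}, and on the work in characteristic $2$ of \cite{F2,F3}. We use none of these. Instead we remove nodes from a Young diagram from the inside as well as the outside, which lets us examine a few rows at a time. For Theorem \ref{G}, a short calculation with Clifford algebras replaces the explicit matrices in \cite{FM} and the appeal to \cite{T1}. For Theorem \ref{A}, the classification for $\Al_n$ in every characteristic \cite{F1} is replaced by the James--Mathas theorem on Specht modules in characteristic $2$. Like \cite{FM}, we take from published tables the reductions of the characters labelled by $\mathcal E$ and of the characters of $\hA_6$.

Several of the ideas are borrowed. Lemma \ref{cut} is a version of the semicuspidal decomposition of simple modules for KLR algebras, due to Kleshchev, McNamara and Tingley--Webster (see \cite{TW}). Lemma \ref{tail}(1) is a standard consequence of the Brundan--Kleshchev branching rules. Moving one node, with a prime chosen to suit the move, is the method of \cite[Proposition 4.10]{FM3} and \cite[\S5]{FM}; we use bar cores where they use ladders. The Schur indices of spin characters were found by Turull \cite{Tu}, and Hoffman \cite{Ho} recast them in the Brauer--Wall group. We include a short proof of the form we need.

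\section{Background}

\subsection{Modular reductions}\label{red}

Given a prime $p$, we write $\psi^\circ$ for the Brauer character of a character $\psi$. Modular representations are over $\overline\F_p$ unless we say otherwise, and the Frobenius automorphism permutes the irreducible ones.

Let $(G,H)$ be $(\Sy_n,\Al_n)$ or $(\hS_n^\pm,\hA_n)$. The \emph{associate} of a $G$-module is its tensor product with $\sgn$, and that of an $H$-module is its conjugate by an element of $G\sm H$. By Clifford theory, restriction matches the association classes of irreducible modules for the two groups, in every characteristic. So an irreducible $\C G$-module is almost homogeneous modulo $p$ if and only if an irreducible constituent of its restriction is.

Frobenius preserves each association class. For $\Sy_n$ and $\Al_n$, and hence for the double covers when $p=2$, this holds because $\F_p$ is a splitting field for $\Sy_n$. For spin modules with $p$ odd see \S\ref{formal}.

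\subsection{Globally irreducible representations}\label{gir}

Let $\psi$ be an irreducible complex character of a finite group $G$, and $V$ the irreducible $\Q G$-module in which it appears. Choose a maximal order $R$ in $K=\End_{\Q G}(V)$ and an $RG$-lattice $\Lambda$ in $V$. Call a prime $p$ \emph{good} if $\Lambda/J\Lambda$ is an irreducible $(R/J)G$-module for every maximal two-sided ideal $J$ of $R$ containing $p$. Then $V$ is a GIR if $V\otimes\R$ is irreducible and every prime is good.

\begin{propn}[{\cite[Proposition 4.2]{Gr}, \cite[Lemma 2.3, Proposition 2.7]{T2}}]\label{GT}\leavevmode
\begin{enumerate}
\item If $V$ is a GIR, then for each $p$ the constituents of $\psi^\circ$ form one Frobenius orbit.
\item If $\psi^\circ$ is irreducible for every $p$, then $V$ is a GIR if and only if $\Q(\psi)$ is $\Q$ or imaginary quadratic.
\end{enumerate}
\end{propn}

If $\psi$ is rational-valued, then $K$ is $\Q$ or a quaternion algebra over $\Q$, by the Brauer--Speiser theorem. So $V\otimes\R$ is irreducible if and only if $K=\Q$ or $K$ is ramified at $\infty$. The next lemma is implicit in \cite{Gr,T2}.

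\begin{lemma}\label{local}
Suppose $\psi$ is rational-valued.
\begin{enumerate}
\item If $\psi^\circ$ is irreducible, then $p$ is good and $K$ is unramified at $p$.
\item If $\psi^\circ$ is a sum of two distinct irreducibles, then $p$ is good if and only if Frobenius exchanges them. This happens whenever $K$ is ramified at $p$.
\item If $\psi^\circ$ is twice an irreducible, then $p$ is good if and only if $K$ is ramified at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is unramified at $p$, then $J=pR$ and $R/J$ is a matrix algebra over $\F_p$. Under Morita equivalence $\Lambda/J\Lambda$ becomes an $\F_pG$-module with Brauer character $\psi^\circ$. So $p$ is good exactly when $\psi^\circ$ is the multiplicity-free sum of one Frobenius orbit.

If $K$ is ramified at $p$, then $J^2=pR$ and $R/J=\F_{p^2}$, and $J\Lambda/p\Lambda\cong\Lambda/J\Lambda$ over $\F_pG$. So $\psi^\circ$ is the sum of the Brauer character of $\Lambda/J\Lambda$ over $\F_{p^2}$ and its Frobenius conjugate. All three parts follow.
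\end{proof}

\begin{lemma}\label{normal}
An irreducible complex module for $\Al_n$, $\hA_n$ or $\hS_n^\pm$ which appears in a GIR is almost homogeneous modulo every prime. For $H=\Al_n$ or $\hA_n$, the same is true of a constituent of the restriction of a GIR of a group $G\trianglerighteq H$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{GT}(1) and \S\ref{red}. For the second, Clifford's theorem shows that the modular composition factors are conjugate under Frobenius and $\operatorname{Aut}(H)$. An automorphism of $\hA_n$ is determined by the one it induces on $\Al_n$, since $\Al_n$ has no subgroup of index $2$. So for $n\ne6$ every automorphism of $H$ is induced by $\Sy_n$, and preserves association classes.

For $n=6$ the factors must at least have equal degrees. The decompositions $5=1+4$, $8=1+3+4$, $10=3+3+4$ modulo $3$ and $9=1+4+4$ modulo $2$ exclude the non-trivial characters of $\Al_6$. For spin characters we have $8=2+6$ and $10=2+2+6$ modulo $3$ \cite{GAP}. This leaves the labels $(6)$ and $(3,2,1)$, which are covered by Propositions \ref{seven} and \ref{basic} below.
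\end{proof}

\section{The alternating groups}

Write $S^\la$ for the Specht modules and $D^\mu$ for the irreducible modules of $\Sy_n$ in characteristic $p$, and $l(\la)$ for the number of parts of $\la$. We need three classical facts.
\begin{itemize}
\item Some composition factor of $S^\la$ has multiplicity one. If $\la$ is $p$-regular then $D^\la$ is such a factor \cite{J2}.
\item If $\mu$ is $p$-regular and has the same first row, or the same first column, as $\la$, then deleting it from both leaves $[S^\la:D^\mu]$ unchanged \cite{J3}.
\item If $S^\la$ is irreducible for $p=2$ and $\la\ne(2,2)$, then, after replacing $\la$ by $\la'$ if necessary, $\la_r-\la_{r+1}$ is odd for all $r<l(\la)$ \cite{JM}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{A}]
In case (4), $M$ has dimension $1$ and character field $\Q$ or $\Q(\sqrt{-3})$, so (1), (2) and (3) hold. Clearly (3) implies (2). By Lemma \ref{normal}, it remains to show that (2) implies (4).

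Condition (2) says that for each $p$ the composition factors of $S^\la$ lie in a set $\{D,D\otimes\sgn\}$. So $S^\la$ is irreducible for $p=2$, and we may assume that $l=l(\la)\ge2$ and that $\la_r-\la_{r+1}$ is odd for $r<l$.

Let $p$ divide the odd number $h=\la_1-\la_2+2$, and put $\mu=(\la_1+1,\la_2-1,\la_3,\dots)$. Deleting $\la_2-1$ columns gives $[S^\la:D^\mu]=[S^{(h-1,1)}:D^{(h)}]=1$. Hence $S^\la$ has just the two factors $D^\la$ and $D^\mu\cong D^\la\otimes\sgn$, and its character vanishes on transpositions. This means that $\sum_{(r,c)\in\la}(c-r)=0$.

That sum is zero for the staircase $(l,\dots,2,1)$. We obtain $\la$ from the staircase by repeatedly adding a node to each of the first $k$ rows, for various $k\le l$, and each such step increases the sum by at least $k(l+1-k)$. So $\la$ is the staircase and $p=3$. If $l\ge3$, deleting $l-2$ rows shows that $D^{(l,\dots,4,3,3)}$ is a third composition factor. Therefore $\la=(2,1)$.
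\end{proof}

\section{The double covers}

\subsection{Definitions}

The group $\hS_n^\pm$ is generated by a central involution $z$ and elements $s_1,\dots,s_{n-1}$. The relations are $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$ and $s_is_j=zs_js_i$ for $j>i+1$, together with $s_i^2=z$ in $\hS_n^+$ and $s_i^2=1$ in $\hS_n^-$. The preimage of $\Al_n$ is $\hA_n$. A \emph{spin} module is one on which $z$ acts as $-1$.

Put $\mathcal T_n=\Q\hS_n^\pm/(z+1)$, a superalgebra in which the $s_i$ are odd. In it $s_i^2=\eta$, where
\[
\eta=-1\text{ for }\hS_n^+,\qquad \eta=1\text{ for }\hS_n^-.
\]
For $n\le1$ the only irreducible spin character is linear and rational, and the theorems are clear. So we assume $n\ge2$ in proving them.

\subsection{Combinatorics of strict partitions}

Partially order the \emph{nodes} $(r,c)\in\Z_{>0}^2$ by $(r,c)<(r,c+1)$ and $(r,c+1)<(r+1,c)$. The finite order ideals are the diagrams of strict partitions. A node is \emph{removable} or \emph{addable} if removing or adding it gives another strict partition. A \emph{tail} of $\la$ is a partition $(\la_r,\la_{r+1},\dots)$.

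Let $p$ be an odd prime. The \emph{residue} of $(r,c)$ is the $i\in\{0,\dots,\frac{p-1}2\}$ with $i(i+1)\equiv c(c-1)\pmod p$. Along a row the residues repeat the pattern $010$ if $p=3$, and $01210$ if $p=5$. Let $\la^{+i}$ and $\la^{-i}$ be the strict partitions obtained by adding and removing as many nodes of residue $i$ as possible.

A \emph{core} (that is, a $p$-bar core) is a strict partition in which no part and no sum of two parts is divisible by $p$, and in which $a-p$ is a part whenever $a>p$ is. Every core arises from $\varnothing$ by operations $\ka\mapsto\ka^{+i}$. Indeed, if $i$ is the residue at the end of the last row of a core $\ka$, then $\ka^{-i}$ is a smaller core and $(\ka^{-i})^{+i}=\ka$.

\subsection{Representations in characteristic $0$}\label{zero}

For a strict partition $\la$ of $n$ put
\[
m=n-l(\la),\qquad \Delta_\la=(-1)^{m(m-1)/2}(2\eta)^m\la_1\cdots\la_{l(\la)},
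\]
and let $g_\la$ be the number of linear extensions of $\la$. By Schur's theory, $\la$ labels an irreducible supermodule for $\mathcal T_n\otimes\C$, and the corresponding two-sided ideal has dimension $2^mg_\la^2$. Thus $\la$ labels two associate characters of one of our two groups, and one self-associate character of the other. We call these the \emph{paired} characters and the \emph{single} character. The paired characters belong to $\hS_n^\pm$ if $m$ is odd, and to $\hA_n$ if $m$ is even. The characters of $\hS_n^\pm$ labelled by $\la$ have degree $2^{\lfloor m/2\rfloor}g_\la$.

The odd Jucys--Murphy elements $Y_1=0$ and $Y_{k+1}=s_k-\eta s_kY_ks_k$ of $\mathcal T_n$ anticommute. On the supermodule labelled by $\la$ their squares are simultaneously diagonalisable. The joint eigenspaces have equal dimensions and are indexed by the linear extensions of $\la$. If the $k$th node of the extension is $(r,c)$, then $Y_k^2$ acts as $\eta c(c-1)/2$. See \cite{VS} or \cite[Chapter 22]{K}.

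\subsection{Formal characters in odd characteristic}\label{formal}

We use the following basic facts from \cite[Chapters 13--17 and 22]{K}. The Sergeev superalgebra $\mathcal Y_n$ is a twisted group algebra of the hyperoctahedral group, and is the tensor product of the spin group algebra with a Clifford algebra. Its irreducible supermodules therefore correspond to the association classes of irreducible spin modules. It is both a subalgebra and a quotient of the affine Sergeev superalgebra $\mathcal X_n$. The quotient map takes the square of the $k$th polynomial generator $X_k$ to $2\eta Y_k^2$.

By an $\mathcal X_n$-module we mean a finite-dimensional integral supermodule, and we ignore parity shifts. Its \emph{formal character} is $\ch M=\sum_w(\dim M_w)w$. Here $w=i_1\cdots i_n$ runs over words in the residues, and $M_w$ is the generalised eigenspace on which each $X_k^2$ has eigenvalue $i_k(i_k+1)$.
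\begin{itemize}
\item The formal characters of the irreducible modules are linearly independent. Since the eigenvalues lie in $\F_p$, it follows that Frobenius preserves association classes.
\item The parabolic subalgebra $\mathcal X_{k,n-k}$ has one irreducible module $A\circledast B$ for each pair of irreducible modules $A,B$ of its factors. Its formal character is a positive multiple of $\ch A\otimes\ch B$.
\item On formal characters, induction to $\mathcal X_n$ sends $u\otimes v$ to the sum $u*v$ of all shuffles of $u$ and $v$. As a $\mathcal Y_n$-module, an induced module is induced from $\mathcal Y_{k,n-k}$.
\item There is a duality which fixes the irreducible modules and exchanges $\Ind(A\circledast B)$ with $\Ind(B\circledast A)$.
\end{itemize}

Call a combination of words \emph{effective} if it is a non-negative rational combination of irreducible formal characters, and \emph{homogeneous} if it is a positive multiple of one of them. We use the same terms for parabolic subalgebras. For effective $f$ and $g$, write $f\preceq g$ if $g-cf$ is effective for some $c>0$. In that case every word of $f$ occurs in $g$. A non-zero effective $g$ is homogeneous exactly when every $f\preceq g$ is a multiple of $g$.

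For strict partitions $\la$ and $\ka$, where $\ka$ need not lie inside $\la$, let $[\la\sm\ka]$ be the sum of the residue words of all linear extensions of the set $\la\sm\ka$. Put $[\la]=[\la\sm\varnothing]$.

Each $[\la\sm\ka]$ is effective. To see this, take in characteristic $0$ the sum of the eigenspaces for those extensions of $\la$ which begin with $\la\cap\ka$. This is a module for a parabolic subalgebra; restrict it to the second factor and reduce modulo $p$. In particular, the modules labelled by $\la$ are almost homogeneous modulo $p$ if and only if $[\la]$ is homogeneous. We then call $\la$ \emph{$p$-homogeneous}.

\subsection{Some known reductions}

\begin{propn}[{\cite[Theorem 5.2]{BO}}]\label{BO}
Suppose $\la$ has at most one even part, and form $\mu$ by replacing each part $a$ with $\lceil a/2\rceil,\lfloor a/2\rfloor$. Modulo $2$, an irreducible $\C\hS_n^\pm$-module labelled by $\la$ has a composition factor of multiplicity one which is also a factor of $S^\mu$.
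\end{propn}

The next statement is read from the decomposition matrices in \cite{MY,Ma,GAP}. The relevant rows are collected in \cite[Table I]{FM}.

\begin{propn}\label{seven}
Let $\la\in\mathcal E$. The paired characters are irreducible modulo every prime. The reduction of the single character is twice an irreducible if $p=2$ and $\la_1\ge4$, a sum of two distinct associate irreducibles if $p$ is an odd part of $\la$, and irreducible otherwise.
\end{propn}

The reductions for $\la=(n)$ go back to Wales \cite{W}. We derive them because we also need the action of Frobenius. Let $n_0=n$ for odd $n$, and $n_0=n/2$ for even $n$.

\begin{propn}\label{basic}
Let $\la=(n)$. The paired characters are irreducible modulo every prime, and so is the single character modulo $p\nmid n_0$. If $p\mid n_0$, the single character reduces to a sum of two distinct associate irreducibles. Frobenius exchanges these if and only if $p$ is inert in $\Q(\sqrt{\Delta_{(n-1)}})$.
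\end{propn}

\begin{proof}
Give $L_n=\{x\in\Z^n:\sum x_j=0\}$ the quadratic form $\frac\eta2\sum x_j^2$, whose signed discriminant is $\Delta_{(n)}$ up to squares. Sending $s_j\mapsto e_j-e_{j+1}$ and $z\mapsto-1$ maps $\Z\hS_n^\pm$ onto the Clifford algebra $C(L_n)$, and $\Z\hA_n$ onto its even part $C_0(L_n)$. This is the usual construction of the modules labelled by $(n)$.

For a non-degenerate form of rank $r\ge1$ over an algebraically closed field, the irreducible modules for $C$ and $C_0$ have dimensions $2^{\lfloor r/2\rfloor}$ and $2^{\lfloor(r-1)/2\rfloor}$. This settles the case $p\nmid n$.

If $p\mid n$, then $L_n/p=L_{n-1}/p\perp\langle u\rangle$, where $u=(1,\dots,1,1-n)$ satisfies $u^2=\eta n(n-1)/2$. Suppose $p\nmid n_0$. Then $p=2$ and $u^2=1$, so $C_0(L_n/2)\cong C(L_{n-1}/2)$ is a matrix algebra and all the characters stay irreducible.

Suppose $p\mid n_0$. Then $u$ generates a nilpotent ideal, so the irreducible modules are those for the non-degenerate space $L_{n-1}/p$. By dimensions, the paired characters stay irreducible and the single character has two factors. Being self-associate, it contains both irreducible modules of the relevant algebra $C(L_{n-1}/p)$ or $C_0(L_{n-1}/p)$. Frobenius exchanges these exactly when the centre of this $\F_p$-algebra is a field, which is the stated condition.
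\end{proof}

\section{Homogeneous reductions for the double covers}

\subsection{Cutting formal characters}

Fix an odd prime $p$ and a real-valued function $\theta$ on the residues. The \emph{value} of a word $i_1\cdots i_k$ is the pair $(\theta(i_1)+\dots+\theta(i_k),\,k)$. Values add under concatenation, and we order them lexicographically. For a non-zero effective $f=\sum f_ww$, let $t$ be the greatest value of a prefix of a word of $f$. The \emph{cut} of $f$ is
\[
f^\theta=\sum_{u,v:\ u\text{ has value }t}f_{uv}\,u\otimes v.
\]

\begin{lemma}\label{cut}
Let $f$ be homogeneous.
\begin{enumerate}
\item $f^\theta=f_1\otimes f_2$ with $f_1$ and $f_2$ homogeneous.
\item If $g\ne0$ is effective, $c>0$ and $g^\theta-cf^\theta$ is effective, then $g-cf$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $f=\ch D$ with $D$ irreducible. The spaces $D_{uv}$ with $u$ of value $t$ span a submodule for a parabolic subalgebra. Choose an irreducible submodule $A\circledast B$ of it. Then $D$ is a quotient of $P=\Ind(A\circledast B)$.

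Let $u$ and $v$ be words of $A$ and $B$. By the maximality of $t$, every non-empty suffix of $u$ has positive value, and every non-empty prefix of $v$ has negative value. So a prefix of a shuffle of $u$ and $v$ has value less than $t$, unless it consists of all of $u$ and none of $v$. Hence $(\ch P)^\theta=\ch(A\circledast B)$.

Since $D$ already contains $A\circledast B$, we get $f^\theta=\ch(A\circledast B)$, which proves (1). Moreover $D$ is the only composition factor of $P$ with a prefix of value $t$, so the pair $(A,B)$ determines $D$. Now $g^\theta$ is the sum of the cuts of those terms of $g$, in the basis of irreducible characters, which attain the greatest value. Comparing coefficients of $\ch(A\circledast B)$ gives (2).
\end{proof}

Two choices of $\theta$ will be used repeatedly. Giving $i$ the weight $1$ and all other residues a large negative weight produces the \emph{inner $i$-cut}. The opposite weights produce the \emph{outer $i$-cut}. The two cuts of $[\la\sm\ka]$ are respectively
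\[
c\,i^k\otimes[\la\sm\ka^{+i}]\qquad\text{and}\qquad c\,[\la^{-i}\sm\ka]\otimes i^k.
\]
In each case $k$ is the size of the set of nodes split off, and $c$ is its number of linear extensions.

\begin{lemma}\label{tail}
Let $\la$ be $p$-homogeneous.
\begin{enumerate}
\item Each $\la^{-i}$ is $p$-homogeneous.
\item If $\tau$ is a tail of $\la$ and $\ka\neq\varnothing$ is a core with $\ka_1+p>\tau_1$, then $[\tau\sm\ka]$ is homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
The outer cut gives (1). For (2), let $\tau$ begin in row $r$, and form a core $\nu$ by adjoining the parts $\ka_1+p,\dots,\ka_1+(r-1)p$ to $\ka$. Repeated inner cuts show that $[\la\sm\nu]$ is homogeneous.

Because $\ka_1+p>\la_r$, the nodes of $\la\sm\nu$ above row $r$ are incomparable with the others. Thus $[\la\sm\nu]=h*[\tau\sm\ka]$ with $h$ effective and non-zero. If $f\preceq[\tau\sm\ka]$, then $h*f\preceq[\la\sm\nu]$, so $h*f$ is a multiple of $[\la\sm\nu]$. The shuffle algebra over $\Q$ has no zero divisors, so $f$ is a multiple of $[\tau\sm\ka]$.
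\end{proof}

\begin{lemma}\label{test}
If $[\la\sm\ka]\preceq[\mu\sm\ka]$ and $\nu=(\cdots(\ka^{+i_1})\cdots)^{+i_t}$, then $|\mu\sm\nu|\le|\la\sm\nu|$.
\end{lemma}

\begin{proof}
List the nodes of $\la\sm\ka$ in the order in which the $t$ operations absorb them, followed by the rest. This gives a word consisting of a prefix $i_1^{k_1}\cdots i_t^{k_t}$ and $|\la\sm\nu|$ further letters. Some linear extension of $\mu\sm\ka$ has the same word. By induction on $t$, the nodes which spell its prefix lie in $\nu$.
\end{proof}

\subsection{Moving one node}

\begin{cory}\label{move}
Let $\la$ be $p$-homogeneous. Suppose that removing a removable node $\beta$ and adding an addable node $\alpha$ of the same residue gives a strict partition $\mu$. Then every core containing $\beta$ contains $\alpha$.
\end{cory}

\begin{proof}
For that residue, the outer cuts of $[\la]$ and $[\mu]$ are proportional. So $[\la]\preceq[\mu]$ by Lemma \ref{cut}(2). Now apply Lemma \ref{test} with $\ka=\varnothing$.
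\end{proof}

Columns $a+1$ and $b$ have the same residue exactly when $p\mid(a+b)(a-b+1)$. The two factors have opposite parity, so there is such an odd prime whenever neither factor is $\pm1$. This is the case in both of the next two lemmas.

\begin{lemma}\label{down}
Let $b=\la_s$ and $a=\la_r$, where $s<r\le l(\la)+1$. Suppose $b-a\ge3$, and neither $b-1$ nor $a+1$ is a part of $\la$. If $\la$ is $p$-homogeneous and $p\mid(a+b)(a-b+1)$, then $b-a\ge p(r-s)$. The inequality is strict unless $p\mid a$.
\end{lemma}

\begin{proof}
Put $a'=a-1$ if $p\mid a$, and $a'=a$ otherwise. The positive terms of the progression with difference $-p$ and $r$th term $a'$ form a core. This core omits $(r,a+1)$, so by Corollary \ref{move} it omits $(s,b)$. That is, $b>a'+p(r-s)$.
\end{proof}

\begin{lemma}\label{up}
Let $\la$ be $p$-homogeneous for every odd $p$, and suppose $(s,\la_s)$ is removable with $s\ge2$. Then $\la_1-\la_s\le3(s-1)$. The inequality is strict if $\la_s\le2$.
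\end{lemma}

\begin{proof}
Choose $p$ so that $(1,\la_1+1)$ and $(s,\la_s)$ have the same residue. Put $b=\la_s+1$ if $p\mid\la_s$, and $b=\la_s$ otherwise.

Divide the positive integers prime to $p$ into two increasing sequences, according to the parity of their remainders modulo $p$. In each sequence consecutive terms differ by at most $3$, and every initial segment is a core. So there is a core $\nu$ with $\nu_s=b$ and $\nu_1\le b+3(s-1)$. Corollary \ref{move} gives $\la_1<\nu_1$.
\end{proof}

\subsection{The primes $5$ and $3$}

Write $d_r=\la_r-\la_{r+1}$. The prime $5$ shows that a small difference can only be followed by small differences.

\begin{lemma}\label{five}
Let $\la$ be $5$-homogeneous. If $r<l(\la)$ and $d_r\le4$, then $d_r+d_{r+1}\le5$. The inequality is strict if $r=l(\la)-1$.
\end{lemma}

\begin{proof}
Suppose not, and let $\tau=(a,b,\la_{r+2},\dots)$ be the tail beginning in row $r$. Then $b>a-5\ge0$, and $\mu=(b+5,a-5,\la_{r+2},\dots)$ is a strict partition. Among the integers $-1,2,4,7,9,\dots$ congruent to $2$ or $4$ modulo $5$, take consecutive ones $y<x$ with $y\le a-5<x$. Let $\ka$ be the core formed by the positive terms up to $x$. By Lemma \ref{tail}, $[\tau\sm\ka]$ is homogeneous. Below, a row of length $-1$ is read as empty.

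Starting from $\ka$, apply $\nu\mapsto\nu^{+i}$ repeatedly, where $i$ is always the residue of the addable node in the first row. The first two steps use the residues $2,1$ if $x\equiv2$, and $0,1$ if $x\equiv4$. They lengthen the first row to $y+5\le a$ and leave the second at $y\le a-5$. From then on the first two rows have the form $(t+5,t)$, and
\[
\min(a,t+5)+\min(b,t)=\min(b+5,t+5)+\min(a-5,t).
\]
So $|\tau\sm\nu|=|\mu\sm\nu|$ at every stage, and eventually $\tau\sm\nu=\mu\sm\nu$. Working back through the inner cuts with Lemma \ref{cut}(2), we obtain $[\tau\sm\ka]\preceq[\mu\sm\ka]$.

Now take instead $\nu=((\ka^{+0})^{+2})^{+1}$. In both cases its first two rows are $(y+5,x)$. Hence
\[
|\mu\sm\nu|-|\tau\sm\nu|=\min(b,x)-(a-5)>0,
\]
contradicting Lemma \ref{test}.
\end{proof}

The prime $3$ excludes long staircases, by way of one shape with nine nodes.

\begin{lemma}\label{shape}
For $p=3$, $f=[(6,4,3,1)\sm(4,1)]$ is not homogeneous.
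\end{lemma}

\begin{proof}
Let $w$ be the word $100$. We first show that
\[
g=[(10,4)\sm(4,1)]=w^2*w-w^3
\]
is not homogeneous. Since $w^j=[(3j+1)\sm(1)]$, there is an irreducible module $N_j$ whose only word is $w^j$. Its dimension divides that of the basic spin $\mathcal Y_{3j+1}$-module, so is a power of $2$.

The restrictions of $N_3$ contain $N_2\circledast N_1$ and $N_1\circledast N_2$. So $N_3$ is a quotient of $P=\Ind(N_2\circledast N_1)$ and, by duality, also a submodule. It is not a direct summand: $P$ is induced from a subgroup of index $\binom93=84$, so by Green's theorem its summands have dimension divisible by $3$. Hence $[P:N_3]\ge2$. As $\dim N_3\ge\dim(N_2\circledast N_1)$, it follows that $w^2*w-2w^3$ is effective. Thus $w^3\preceq g$. But $g$ has words beginning with $11$, so it is not homogeneous.

Now suppose $f$ is homogeneous. The inner $1$-cut followed by the inner $0$-cut takes $f$ and $g$ to
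\[
(2\cdot11)\otimes(12\cdot0000)\otimes(2\cdot100)\qquad\text{and}\qquad(2\cdot11)\otimes(6\cdot0000)\otimes100.
\]
Two applications of Lemma \ref{cut}(2) show that $4g-f$ is effective.

The coefficients of $g$ sum to $84-1=83$. For $f$, the last three rows have $12$ linear extensions, in which $(2,4)$ is followed by $4,3,2,1$ nodes in $2,4,4,2$ cases respectively. The two nodes of the first row can be inserted in $36$ ways, but may not both follow $(2,4)$. So the coefficients of $f$ sum to
\[
12\cdot36-(2\cdot15+4\cdot10+4\cdot6+2\cdot3)=332=4\cdot83.
\]
Therefore $f=4g$, a contradiction.
\end{proof}

\begin{lemma}\label{three}
A $3$-homogeneous partition $\la$ has none of the following as a tail:
\begin{enumerate}
\item $(4,3)$ or $(4,2,1)$;
\item $(6,3,2,1)$;
\item a partition $\tau$ with $\tau_1=6$ whose diagram contains $(6,4,3,1)$;
\item $(7,5,4,3,2,1)$.
\end{enumerate}
\end{lemma}

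\begin{proof}
We apply Lemma \ref{tail}(2), with $\ka=(2)$ in (1) and $\ka=(4,1)$ in (2) and (3).

(1) The words $u=00010=\frac13[(4,3,2,1)\sm(3,2)]$ and $v=00100=[(7)\sm(2)]$ are both effective. So neither $[(4,3)\sm\ka]=3u+2v$ nor $[(4,2,1)\sm\ka]=3u+4v$ is homogeneous.

(2) Both $f=[(6,3,2,1)\sm\ka]$ and $g=[(5,4,2,1)\sm\ka]$ have outer $0$-cut $2[(5,3,2)\sm\ka]\otimes00$. If $f$ were homogeneous, $g-f$ would be effective. But the two shapes have $42$ and $33$ linear extensions respectively.

(3) Take $\theta(0)=3$ and $\theta(1)=-5$. Rows of lengths $1,\dots,6$ then have total weights $3,-2,1,4,-1,2$. So $(6,4,3,1)$ is the unique strict partition of greatest weight inside $\tau$, and
\[
[\tau\sm\ka]^\theta=[(6,4,3,1)\sm\ka]\otimes[\tau\sm(6,4,3,1)].
\]
Now use Lemmas \ref{cut}(1) and \ref{shape}.

(4) In this case $\la^{-0}$ has the tail $(6,5,4,3,2)$, which is excluded by (3).
\end{proof}

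\subsection{Proof of the main results on reductions}

\begin{proof}[Proof of Theorem \ref{H}]
Propositions \ref{seven} and \ref{basic} give the `if' part, and Lemma \ref{normal} gives the last assertion. For the `only if' part we may assume $l=l(\la)\ge2$.

If $(2,\la_2)$ is removable, then $d_1\le3$ by Lemma \ref{up}. If not, then $l\ge3$ and $d_2=1$. In either case Lemma \ref{five} shows inductively that $d_r\le4$ for all $r\ge2$, and that $\la_{l-1}\le4$.

The last two parts are not $(4,3)$, by Lemma \ref{three}. They are not $(4,1)$ or $(4,2)$, by Lemma \ref{down} with $(b,a,p)=(4,1,5)$ or $(4,0,3)$. So $\la$ has a tail of one of the forms
\[
(k,k-1,\dots,3,2),\qquad(k,k-1,\dots,3,1),\qquad(k,k-1,\dots,2,1),
\]
where $k\ge3$ in the first two and $k\ge2$ in the third. Let $\tau$ be the longest such tail. Then $k\le5$ by Lemma \ref{three}(3).

Suppose $\la\ne\tau$, and let $b\ge k+2$ be the part preceding $\tau$. If $b\ne\la_1$, then $b\le k+4$. If $b=\la_1$, then Lemma \ref{up} applies with $s=l$. Hence
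\begin{equation}\label{bound}
b\le\max\{k+4,\ \la_l+3l(\tau)-1\}.
\end{equation}
For the first form this gives $b<3k$, whereas Lemma \ref{down} with $a=0$ gives $b\ge3k$. For the second it gives $b\le3k-2$, whereas Lemma \ref{down} with $a=1$ gives $b>3k-2$. So $\tau=(k,\dots,2,1)$, and $b\le3k$ by \eqref{bound}.

There is no prime $p\ge2k+3$ with $b<p\le b+k$. For if there were, we could apply Lemma \ref{tail}(1) with the residues of columns $b,b-1,\dots,p-k+1$ in turn. These residues are distinct and non-zero, so $\tau$ is untouched and $b$ drops to $p-k$. The consecutive parts $p-k$ and $k$ then contradict Lemma \ref{down}.

With $p=7,11,13,17$ this excludes every pair $(k,b)$ with $k+3\le b\le3k$, except $(3,6)$ and $(3,7)$. The first of these is excluded by Lemma \ref{three}(2), and the second by Lemma \ref{down} with $a=3$ and $p=5$. So $b=k+2$, and Lemma \ref{three} forces $k=3$. Thus $(5,3,2,1)$ is a tail.

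A part preceding this tail would be at most $8$, by Lemma \ref{up} if it is $\la_1$ and by Lemma \ref{five} otherwise. It is not $6$, by Lemma \ref{three}(3). It is not $7$ or $8$, by Lemma \ref{down} with $a=3$ and $r-s=2$. So $\la=(5,3,2,1)$.

We have shown that $\la$ lies in $\mathcal E$ or is one of $(3,1)$, $(4,3,1)$, $(5,4,3,1)$, $(5,3,2,1)$. By Proposition \ref{BO}, it suffices to show that the $\hS_n^\pm$-characters with these four labels are reducible modulo $2$. The first three have degrees $4$, $48$ and $4576$, while the Specht modules in that proposition have dimensions $3$, $28$ and $2860$.

For the fourth, Proposition \ref{seven} says that the single character labelled by $(4,3,2,1)$ reduces to $2\varphi$ with $\varphi$ irreducible. By the branching rule it induces to the sum of the paired characters labelled by $(5,3,2,1)$, so each of these reduces to $\Ind_{\Sy_{10}}^{\Sy_{11}}\varphi$. By Mackey's formula the induced module has endomorphism algebra of dimension at least $2$, so it is reducible.
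\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
By Theorem \ref{H} we may assume $\la=(n)$ or $\la\in\mathcal E$. By Propositions \ref{seven} and \ref{basic}, the paired characters are always irreducible modulo every prime, and the single character is so only for $\la=(2)$ and $(2,1)$. The parity of $m$ gives the stated lists.
\end{proof}

\section{GIRs for the double covers}

\subsection{Clifford algebras}

Let $q_\la$ be the diagonal quadratic form over $\Q$ with an entry $\eta c(c-1)/2$ for each node $(r,c)\in\la$ with $c\ge2$. It has rank $m$ and signed discriminant $\Delta_\la$, up to squares.

\begin{propn}[cf.\ \cite{Tu,Ho}]\label{cliff}
The paired characters labelled by $\la$ have character field $\Q(\sqrt{\Delta_\la})$. The single character is rational-valued. Its algebra $K$ is Brauer equivalent to $C(q_\la)$ if $m$ is even, and to $C_0(q_\la)$ if $m$ is odd.
\end{propn}

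\begin{proof}
Fix a linear extension of $\la$. By \S\ref{zero}, the projection onto its eigenspace is an idempotent $e\in\mathcal T_n$ which is a rational polynomial in the $Y_k^2$. The ideal $B$ generated by $e$ has dimension $2^mg_\la^2$, and $eBe$ has dimension $2^m$.

The $m$ elements $eY_k$ belonging to nodes with $c\ge2$ are odd and anticommute, and their squares are the entries of $q_\la$. Since $C(q_\la)$ is a simple superalgebra of dimension $2^m$, we get $eBe\cong C(q_\la)$. So $B$ and its even part are Morita equivalent to $C(q_\la)$ and $C_0(q_\la)$. Of these two algebras, the one named in the statement is central simple, and the other has centre $\Q[t]/(t^2-\Delta_\la)$.
\end{proof}

Write $(a,b)$ for the quaternion algebra over $\Q$ with parameters $a$ and $b$, and $K_\la$ for the algebra $K$ of the single character. We use the following standard facts about Clifford algebras \cite[Chapter V]{L}.
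\begin{enumerate}
\item[(C1)] $C_0\langle a,b,c\rangle\cong(-ab,-ac)$, and $C(\langle a,b\rangle\perp q)\cong(a,b)\otimes C(-ab\,q)$.
\item[(C2)] By real periodicity, $K_\la$ is ramified at $\infty$ exactly when $m$ is congruent modulo $8$ to $3$ or $5$ for $\hA_n$, to $2$ or $4$ for $\hS_n^+$, and to $4$ or $6$ for $\hS_n^-$.
\item[(C3)] For $n\ge3$ we have $q_{(n)}=q_{(n-1)}\perp\langle\eta n(n-1)/2\rangle$. Hence $K_{(n)}$ is Brauer equivalent to $K_{(n-1)}\otimes(\Delta_{(n-1)},\pm n(n-1)/2)$ for a suitable sign.
\end{enumerate}

\subsection{Proof of the main result on GIRs}

\begin{proof}[Proof of Theorem \ref{G}]
By Lemma \ref{normal} and Theorem \ref{H} we may assume $\la=(n)$ or $\la\in\mathcal E$.

\smallskip\noindent\emph{Paired characters.} These are irreducible modulo every prime. By Propositions \ref{GT}(2) and \ref{cliff}, they appear in a GIR exactly when $\Delta_\la$ is negative or a square. Up to squares, $\Delta_{(n)}$ is $(-1)^{(n-1)/2}n$ for odd $n$, and $(-1)^{n/2-1}2\eta n$ for even $n$. For $\la\in\mathcal E$ with $\la_1=2,3,4,5$, it is $\eta,-3\eta,-6,-30$ respectively. This gives precisely the paired characters in the theorem.

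\smallskip\noindent\emph{Single characters with $\la\in\mathcal E$.} We combine Proposition \ref{seven} with Lemma \ref{local}. For $(2,1)$ the character is linear and rational. For $(3,2)$ and $(3,2,1)$ we have $q_\la=\eta\langle1,3,1\rangle$, so $K_\la=(-3,-1)$. This is ramified at $3$ and $\infty$, so we have a GIR.

In the other four cases a GIR requires $K_\la$ to be ramified at $2$, and therefore also at $\infty$. By (C2) this leaves only $\hS_n^-$ when $\la_1=4$, and only $\hS_n^+$ when $\la_1=5$. Reordering the entries of $q_\la$ and applying (C1), we find in these two cases
\begin{align*}
C\langle1,3,1,3,1,6\rangle&\cong(1,3)\otimes(-3,-1)\otimes(1,6),\\
C(-\langle1,3,1,3,1,3,6,6,1,10\rangle)&\cong(-1,-3)\otimes(3,1)\otimes(-1,-3)\otimes(2,2)\otimes(-3,-30).
\end{align*}
In the first case $K_\la=(-3,-1)$ is unramified at $2$, so there is no GIR. In the second $K_\la=(-3,-30)$ is ramified at $2,3,5$ and $\infty$, so there is one.

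\smallskip\noindent\emph{Single characters with $\la=(n)$.} By Proposition \ref{basic} and Lemma \ref{local}, all primes are good if and only if
\begin{equation}\label{inert}
\text{every prime dividing $n_0$ is inert in }\Q(\sqrt{\Delta_{(n-1)}}).
\end{equation}
Modulo an odd prime $p\mid n$, and up to squares, $\Delta_{(n-1)}$ is $(-1)^{(n-1)/2}2\eta$ for odd $n$, and $(-1)^{n/2}$ for even $n$.

If $4\mid n$, then \eqref{inert} says that $n$ has no odd prime divisor and that $2$ is inert in $\Q(\sqrt{1-n})$. This means $n=4$. There $K_{(n)}$ is ramified at $\infty$, so we have a GIR.

Now suppose $4\nmid n$ and \eqref{inert} holds. By Lemma \ref{local}(1), $K_{(n)}$ is unramified at the primes not dividing $n_0$, and $K_{(n-1)}$ is unramified at those dividing $n_0$. So by (C3), the primes at which $K_{(n)}$ is ramified are those dividing $n_0$ to an odd power. We therefore have a GIR if and only if $K_{(n)}$ is ramified at $\infty$ or $n_0$ is a square. By (C2) the possibilities are as follows. The last column gives the number which \eqref{inert} requires to be a non-residue modulo each prime dividing $n_0$.
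\[
\begin{array}{c|l|r}
\hA_n&n\equiv6\pmod8,\text{ or }n/2\text{ an odd square}&-1\\
\hS_n^+&n\equiv3\pmod8&2\\
\hS_n^+&n\equiv5\pmod8,\text{ or }n\text{ an odd square}&-2\\
\hS_n^-&n\equiv5\pmod8,\text{ or }n\text{ an odd square}&2\\
\hS_n^-&n\equiv7\pmod8&-2
\end{array}
\]
The numbers $-1$, $2$ and $-2$ are non-residues exactly for $p\equiv3\pmod4$, for $p\equiv3,5\pmod8$, and for $p\equiv5,7\pmod8$ respectively. This completes the lists.
\end{proof}

\begin{rmk}\label{nine}
Here is a check on the case $n=9$ which does not depend on sign conventions. A basic spin module $U$ of $\hA_9$ is rational, being afforded by the $E_8$ lattice. Inducing it to either $\hS_9^+$ or $\hS_9^-$ gives a rational module of dimension $16$, which is absolutely irreducible in characteristic $0$ and modulo every $p\ne3$.

Modulo $3$, the module $U$ has two extensions to each cover. The extensions to the two covers differ by a factor $\sqrt{-1}\notin\F_3$ on odd elements. So for one of the covers they are not defined over $\F_3$. For that cover the induced module is irreducible over $\F_3$, and is therefore a GIR.
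\end{rmk}

\end{document}
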